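# Exact Decay Rates for Abstract Thermoelastic Systems of Cattaneo's Type: the Whole Parameter Region and Non-commuting Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behavior of an abstract thermoelastic system with Cattaneo's law on its whole parameter region, for all coefficients and without compactness assumptions. One explicit function bounds the semigroup from above and below with absolute constants, hence uniformly in the relaxation time. It yields the exact decay rate in every subregion, including equal wave speeds and the cases where the spectrum meets the imaginary axis. We then allow the operators in the system not to commute, and find the best decay order valid for the whole resulting class. Counterexamples show that comparability of quadratic forms alone does not preserve the rates. Applications include clamped plates with bounded measurable coefficients.

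## 1. Introduction

This paper concerns the system

$$
\begin{cases}
u_{tt}+mA^\gamma u_{tt}+\sigma Au-A^\alpha\theta=0,\\
\theta_t-A^{\beta/2}q+A^\alpha u_t=0,\\
\tau q_t+q+A^{\beta/2}\theta=0,
\end{cases}\tag{1.1}
$$

where $A$ is an unbounded, self-adjoint, positive definite operator on a complex Hilbert space $H$, $m\ge0$, and $\sigma,\tau>0$. The resolvent of $A$ need not be compact. The exponents $\alpha,\beta,\gamma$ measure coupling, heat conduction and inertia, and are usually taken in $E=[0,1]^2\times(0,1]$. The last equation is Cattaneo's law, which becomes Fourier's law at $\tau=0$. The energy

$$
\mathcal E=\tfrac12\big(\sigma\|A^{1/2}u\|^2+\|u_t\|^2+m\|A^{\gamma/2}u_t\|^2+\|\theta\|^2+\tau\|q\|^2\big)
$$

satisfies $\mathcal E'=-\|q\|^2$. Thus the elastic motion is damped only indirectly.

Russell [15] pointed out that the theory of indirect damping is far less general than that of direct damping. In the latter, the damping operator need only be comparable to a power of $A$ (Chen and Triggiani [3]), and general functions of $A$ can be treated without compactness (Dell'Oro and Pata [6]).

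For (1.1), Fernández Sare, Liu and Racke [9] studied the region of exponential stability. Han, Kuang and Zhang [11] found that equal wave speeds enlarge this region, and obtained polynomial rates for two values of $\alpha$. Deng, Han, Kuang and Zhang [7] obtained polynomial rates for $2\alpha\le1+\beta$ and showed their optimality for different wave speeds. In [8] they treated $2\alpha>1+\beta$, where zero is in the spectrum. For plates in $\mathbb R^n$, frequency-wise estimates were given by Racke and Ueda [14].

Several questions remain after [7, 8].

- For $\gamma=1$ and $2\alpha<1+\beta$, the order in [7] degenerates to zero, and the segment $\beta=0$ is left open.
- For $2\alpha>1+\beta$ and $\alpha<\beta+\gamma/2$, the optimal rate is left open in [8].
- The optimality argument in [7] excludes equal wave speeds.
- The dependence of the estimates on $\tau$ is not known, and every operator has to be a function of $A$.

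We address all of these. Theorem 2.1 is a two-sided estimate with absolute constants. Theorem 2.3 gives the exact rates on a region containing $E$, together with the leading constants in the regions considered in [7, 8]. Theorem 2.5 extends the decay orders of [7, 8], for $\gamma<1$, to systems in which no two operators need commute. Theorem 2.6 shows that these orders are optimal in that class, and that the extension to all form-comparable operators, which [3] would suggest, is false.

Section 2 states the results. Sections 3 and 4 treat (1.1). Section 5 treats non-commuting coefficients, Section 6 proves optimality for that class, and Section 7 contains examples.

## 2. Preliminaries and Main Results

We write $\operatorname{sp}$ for the spectrum, $f\lesssim g$ for $f\le Cg$, $f\asymp g$ for $f\lesssim g\lesssim f$, and $f\sim g$ for $f/g\to1$.

In the variables $(\sqrt\sigma A^{1/2}u,\,(I+mA^\gamma)^{1/2}u_t,\,\theta,\,\sqrt\tau q)$ the energy space is $H^4$. System (1.1) becomes $U'=\mathcal AU$, where $\mathcal A=M(A)$ has its maximal domain and

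$$
M(\mu)=\begin{pmatrix}0&a&0&0\\-a&0&b&0\\0&-b&0&c\\0&0&-c&-d\end{pmatrix},\qquad
a^2=\frac{\sigma\mu}{1+m\mu^\gamma},\quad b^2=\frac{\mu^{2\alpha}}{1+m\mu^\gamma},\quad c^2=\frac{\mu^\beta}\tau,\quad d=\frac1\tau,
$$

with $a,b,c>0$. Each $M(\mu)$ is dissipative. By the spectral theorem, $\mathcal A$ generates the contraction semigroup $e^{tM(A)}$, and every continuous matrix function $F$ satisfies

$$
\|F(A)\|=\sup_{\mu\in\operatorname{sp}A}\|F(\mu)\|.\tag{2.1}
$$

Put $h=(a^2+b^2)^{1/2}$ and

$$
\Theta_0=\frac{dh^2}{a^2c^2},\qquad
\Theta_1=2\,\frac{(h^2+c^2)^2-4a^2c^2+d^2h^2}{d\,b^2c^2},\qquad
\Theta=\Theta_0+\Theta_1.\tag{2.2}
$$

Our first result says that $\Theta(\mu)$ is the decay time at the spectral value $\mu$.

**Theorem 2.1.** *There is an absolute constant $C_0$ with the following property. For all real $\alpha,\beta,\gamma$, all $m\ge0$, $\sigma,\tau>0$, $t\ge0$, and all bounded continuous functions $\psi$ on $\operatorname{sp}A$,*

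$$
\sup_{\mu\in\operatorname{sp}A}|\psi(\mu)|e^{-10t/\Theta(\mu)}\le\|e^{t\mathcal A}\psi(A)\|\le C_0\sup_{\mu\in\operatorname{sp}A}|\psi(\mu)|e^{-t/(2\Theta(\mu))}.
$$

*The semigroup is always strongly stable. It is exponentially stable if and only if $\Theta$ is bounded on $\operatorname{sp}A$.*

For the remaining results let $\alpha\in\mathbb R$, $\beta\ge0$ and $0\le\gamma\le1$, with the convention that $\gamma=0$ exactly when $m=0$. As $\mu\to\infty$, the functions $a,b,c$ are asymptotic to positive multiples of $\mu^p,\mu^r,\mu^s$, where

$$
p=\frac{1-\gamma}2,\qquad r=\alpha-\frac\gamma2,\qquad s=\frac\beta2 .
$$

**Definition 2.2.** The parameter region is the disjoint union of

$$
\begin{aligned}
V_0&=\{2\alpha=\beta+\gamma\ge1\},&V_1&=\{1\le2\alpha\le1+\beta,\ 2\alpha>\beta+\gamma\},\\
V_2&=\{2\alpha<1,\ \beta+\gamma<1\},&V_3&=\{2\alpha<\beta+\gamma,\ \beta+\gamma\ge1,\ \gamma<1\},\\
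V_4&=\{2\alpha>1+\beta\},&V_5&=\{2\alpha<1+\beta,\ \gamma=1\}.
\end{aligned}
$$

If $m>0$, put $m_0=m$ and $\chi=\max\{\gamma,1-2\gamma\}$. If $m=0$, put $m_0=1$ and $\chi=0$. The system is *resonant* if $(\alpha,\beta,\gamma)\in V_3$, $\beta+\gamma=1$ and $\sigma\tau=m_0$.

We measure decay on the range of $\varphi(\mathcal A)$. The function $\varphi$ and the order $k$ are given in Table 1.

| Region | $\varphi(z)$ | $k$ |
|---|---|---|
| $V_1$ | $1/z$ | $k_1=\dfrac{2\alpha-\gamma}{2(2\alpha-\beta-\gamma)}$ |
| $V_2$ | $1/z$ | $\dfrac{1-\gamma}{2(2-2\alpha-\beta-\gamma)}$ |
| $V_3$, not resonant | $1/z$ | $\dfrac{1-\gamma}{2(\beta+\gamma-2\alpha)}$ |
| $V_3$, resonant, $2\alpha<\chi$ | $1/z$ | $\dfrac{1-\gamma}{2(\chi-2\alpha)}$ |
| $V_4$ | $z/(1-z)^2$ | $\min\{1,k_1\}$ |
| $V_5$ | $(z^2+\sigma/m)/(1-z)^2$ | $\min\Big\{1,\dfrac1{1+\beta-2\alpha}\Big\}$ |

*Table 1. Decay orders.*

Set $\varpi=h$ in $V_1\cup V_2\cup V_4$ and $\varpi=a$ in $V_3\cup V_5$.

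**Theorem 2.3.**

1. *The set $\operatorname{sp}\mathcal A\cap i\mathbb R$ is empty in $V_0,\dots,V_3$. It equals $\{0\}$ in $V_4$ and $\{\pm i\sqrt{\sigma/m}\}$ in $V_5$.*

2. *The semigroup is exponentially stable exactly in $V_0$ and in the resonant case with $2\alpha\ge\chi$.*

3. *In every other case,*
$$
L:=\limsup_{t\to\infty}t^k\|e^{t\mathcal A}\varphi(\mathcal A)\|\in(0,\infty).
$$
*If $\operatorname{dist}(\mu,\operatorname{sp}A)=o(\mu)$ as $\mu\to\infty$, then $\|e^{t\mathcal A}\varphi(\mathcal A)\|\sim Lt^{-k}$.*

4. *In $V_1,V_2,V_3$, and in $V_4$ with $k_1<1$, the constant in part 3 is*
$$
L=(k/e)^k\lim_{\mu\to\infty}\Theta_1(\mu)^k/\varpi(\mu).\tag{2.3}
$$
*In $V_4$ with $k_1>1$ it is $1/e$. In $V_4$ with $k_1=1$ it is the larger of these two values.*

**Remark 2.1.** For parameters in $E$ and compact resolvent, the first three orders of Table 1 are due to [7]. The upper bound in $V_4$, and its sharpness for $k_1\le1$, are due to [8]. Exponential stability was studied in [9, 11], and part 2 is included to complete the classification.

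The case $k_1>1$ of $V_4$ is the one left open in [8]; a related general obstruction to decay faster than $1/t$ appears in [1]. The region $V_5$ contains the segment left open in [7]. By part 1, the inclusion $i\mathbb R\subset\rho(\mathcal A)$, stated in [7] for all $2\alpha\le1+\beta$, fails in $V_5$. Finally, $\chi<1$, so the order of [7] is never optimal at resonance.

We turn to non-commuting coefficients. Let $H_\kappa$, $\kappa\in\mathbb R$, be the Hilbert scale of $A$, with norm $\|x\|_\kappa=\|A^\kappa x\|$. Let $E_\mu$ be the spectral projection of $A$ on $(0,\mu]$, and put $\bar\alpha=\max\{\alpha,1/2\}$. We assume $\gamma<1$ and the following.

- **(H1)** $V$ is a closed subspace of $H_{1/2}$. The forms $\mathfrak k$ and $\mathfrak m$ are inner products on $V$ and $H_{\gamma/2}$, equivalent to the given ones.
- **(H2)** $Y$ is a Hilbert space, and $G:H_s\to Y$ satisfies $\|G\theta\|\asymp\|\theta\|_s$. The operators $N$ on $H$ and $T,D$ on $Y$ are bounded, self-adjoint and coercive.
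- **(H3)** $B:H_{\alpha-s}\to H_{-s}$ restricts to an isomorphism of $H_{\alpha+\kappa}$ onto $H_\kappa$ for every $|\kappa|\le s$.
- **(H4)** For each $\eta>0$ there is $C_\eta$ such that, whenever $\mu\ge1$ and $w=E_\mu w$, some $w'\in V\cap H_\alpha$ satisfies
$$
\|w-w'\|_{\gamma/2}\le\eta\|w\|_{\gamma/2},\qquad\|w'\|_{\bar\alpha}\le C_\eta\,\mu^{\bar\alpha-\gamma/2}\|w\|_{\gamma/2}.
$$

The subspace $V$ allows additional boundary conditions. If $V=H_{1/2}$, then (H4) holds with $w'=w$. Let $G^*:Y\to H_{-s}$ be the dual of $G$, and consider

$$
\begin{cases}
\mathfrak m(u_{tt},w)+\mathfrak k(u,w)-(\theta,Bw)=0\qquad(w\in V\cap H_\alpha),\\
N\theta_t-G^*q+Bu_t=0,\\
Tq_t+Dq+G\theta=0.
\end{cases}\tag{2.4}
$$

Give $\mathcal H_1=V\times H$ the squared norm $\mathfrak k(u,u)+(N\theta,\theta)$, and $\mathcal H_2=H_{\gamma/2}\times Y$ the squared norm $\mathfrak m(v,v)+(Tq,q)$. Define an operator from $\mathcal H_2$ to $\mathcal H_1$ by

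$$
\mathcal T(v,q)=\big(v,\,N^{-1}(G^*q-Bv)\big),\qquad
\mathcal D(\mathcal T)=\{(v,q):v\in V\cap H_{\alpha-s},\ G^*q-Bv\in H\}.
$$

**Lemma 2.4.** *The operator $\mathcal T$ is closed and densely defined. With $U_1=(u,\theta)$ and $U_2=(v,q)$, the operator*

$$
\mathcal B(U_1,U_2)=\big(\mathcal TU_2,\ -\mathcal T^*U_1-(0,T^{-1}Dq)\big)
$$

*generates a contraction semigroup on $\mathcal H_1\times\mathcal H_2$ whose classical orbits solve (2.4).*

*Proof.* If $(v_n,q_n)$ and $\mathcal T(v_n,q_n)$ converge, then $Bv_n$ converges in $H_{-s}$. Hence $v_n$ converges in $V\cap H_{\alpha-s}$, and $\mathcal T$ is closed. Its domain contains $(V\cap H_\alpha)\times\{q:G^*q\in H\}$. The first factor is dense by (H4). The second is dense because $G$ is closed and densely defined in $H$. Thus $\mathcal B$ is a bounded dissipative perturbation of a skew-adjoint operator.

Suppose $\mathcal T^*(u,\theta)=(v_*,q_*)$. Testing against the two factors above gives $\theta\in H_s$, $Tq_*=G\theta$, and $\mathfrak m(v_*,w)=\mathfrak k(u,w)-(\theta,Bw)$ for $w\in V\cap H_\alpha$. This yields (2.4). ∎

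**Theorem 2.5.** *Assume $\gamma<1$ and (H1)–(H4). Take $\varphi$ and $k$ from Table 1, using the non-resonant order throughout $V_3$.*

1. *Suppose that $2\alpha>\gamma$ or that $NH_s\subset H_s$. Then $e^{t\mathcal B}$ is exponentially stable in $V_0$, and $\|e^{t\mathcal B}\varphi(\mathcal B)\|=O(t^{-k})$ in $V_1,\dots,V_4$.*

2. *Suppose that $2\alpha\le\gamma$, so that the parameters lie in $V_2\cup V_3$. Then for every $N$,*
$$
\|e^{t\mathcal B}\mathcal B^{-1}\|=O(t^{-k_*}),\qquad k_*=\min\Big\{k,\ \frac{1-\gamma}{2(2-2\alpha-\gamma)}\Big\}.
$$

**Theorem 2.6.**

1. *For each choice of exponents, no larger polynomial order holds for all the systems covered by the corresponding part of Theorem 2.5.*

2. *Theorem 2.5 becomes false if (H3) is replaced by the assumption that $B$ is self-adjoint with $(Bw,w)\asymp\|w\|_{\alpha/2}^2$. Exponential stability can then fail at $(\frac12,\frac12,\frac12)\in V_0$, even with $N=I$.*

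The proofs of the last two theorems use the following known criteria.

**Lemma 2.7** ([13, 2, 1]). *Let $\mathcal B$ generate a contraction semigroup on a Hilbert space, and write $R(\lambda)=\|(i\lambda-\mathcal B)^{-1}\|$.*

1. *Suppose $i\mathbb R\subset\rho(\mathcal B)$. The semigroup is exponentially stable if and only if $R$ is bounded. For $k>0$, one has $\|e^{t\mathcal B}\mathcal B^{-1}\|=O(t^{-k})$ if and only if $R(\lambda)=O(|\lambda|^{1/k})$ at infinity.*

2. *Suppose $\operatorname{sp}\mathcal B\cap i\mathbb R\subset\{0\}$, $R(\lambda)=O(|\lambda|^{-1})$ at zero, and $R(\lambda)=O(|\lambda|^{1/k})$ at infinity. Then $\|e^{t\mathcal B}\mathcal B(I-\mathcal B)^{-2}\|=O(t^{-\min\{1,k\}})$.*

Part 2 is [1, Theorem 8.4] if $0\in\operatorname{sp}\mathcal B$, and follows from part 1 otherwise.

## 3. A Uniform Two-Sided Estimate (Proof of Theorem 2.1)

We first control functions of a dissipative matrix by its eigenvalues. Bounding the off-diagonal part of a Schur form by its diagonal is an idea used for contractions by Davies and Simon [5].

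**Lemma 3.1.** *Let $M$ be a dissipative matrix of size at most four, with eigenvalues $\lambda_j$ and $\rho_j=-\operatorname{Re}\lambda_j>0$. Let $K$ be the union of the discs $|z-\lambda_j|\le\rho_j/2$. With an absolute constant $C$,*

$$
\|(z-M)^{-1}\|\le\frac C{\operatorname{dist}(z,\operatorname{sp}M)}\quad(z\notin\operatorname{int}K),\qquad\|f(M)\|\le C\max_K|f|,\tag{3.1}
$$

*for every $f$ holomorphic in the open left half-plane.*

*Proof.* After a unitary change of basis, $M$ is upper triangular. The nonnegative matrix $-(M+M^*)$ has diagonal entries $2\rho_j$, so

$$
|M_{ij}|\le2\sqrt{\rho_i\rho_j}\qquad(i<j).\tag{3.2}
$$

Let $z\notin\operatorname{int}K$ and $Z=\operatorname{diag}(|z-\lambda_j|^{-1/2})$. The matrix $Z(z-M)Z$ is triangular. Its diagonal entries have modulus one and its other entries have modulus at most four. Its inverse is therefore bounded by an absolute constant, which gives the first estimate.

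For the same $z$ and every $j$ we have $|\operatorname{Re}z|\le\rho_j+|z-\lambda_j|\le3|z-\lambda_j|$. The part of $\partial K$ on the $j$-th circle has length at most $\pi\rho_j$. On it $|\operatorname{Re}z|\ge\rho_j/2$, so the resolvent is $O(1/\rho_j)$. Cauchy's formula on $\partial K$ gives the second estimate. ∎

**Lemma 3.2.** *The number $\rho=-\max\{\operatorname{Re}\lambda:\lambda\in\operatorname{sp}M(\mu)\}$ satisfies $1/\Theta\le\rho\le10/\Theta$.*

*Proof.* The characteristic polynomial of $M(\mu)$ is

$$
P(z)=z^4+dz^3+(h^2+c^2)z^2+dh^2z+a^2c^2.\tag{3.3}
$$

Let $\zeta_j=-\lambda_j$. Their elementary symmetric functions $e_1,\dots,e_4$ are the coefficients in (3.3). Orlando's identity [10, Chapter XV] reads

$$
\prod_{i<j}(\zeta_i+\zeta_j)=e_1e_2e_3-e_3^2-e_1^2e_4=d^2b^2c^2.\tag{3.4}
$$

Both this product and $e_4$ are nonzero, so $P$ has no root on $i\mathbb R$. By dissipativity, $\operatorname{Re}\zeta_j>0$.

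The first equality in (3.4) holds for arbitrary $\zeta_j$. Replace each $\zeta_j$ by $\zeta_j+x$ and differentiate logarithmically at $x=0$. Since $e_1'=4$, $e_2'=3e_1$, $e_3'=2e_2$ and $e_4'=e_3$, we get

$$
\sum_{i<j}\frac2{\zeta_i+\zeta_j}=\frac{2e_1(e_1e_3+e_2^2-4e_4)}{d^2b^2c^2}=\Theta_1.
$$

Also $\sum_j1/\zeta_j=e_3/e_4=\Theta_0$. Hence

$$
\Theta=\sum_{i\le j}\frac2{\zeta_i+\zeta_j}.
$$

Each of these ten terms has positive real part and modulus at most $1/\rho$. One of them equals $1/\rho$: pair a rightmost root with its conjugate, or with itself if it is real. ∎

The two lemmas give

$$
e^{-10t/\Theta(\mu)}\le e^{-\rho t}\le\|e^{tM(\mu)}\|\le C_0e^{-\rho t/2}\le C_0e^{-t/(2\Theta(\mu))}.\tag{3.5}
$$

The estimate of Theorem 2.1 follows from (2.1), and the choice $\psi=1$ gives the criterion for exponential stability. Strong stability follows from (3.5) by dominated convergence. ∎

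## 4. Exact Decay Rates on the Whole Region (Proof of Theorem 2.3)

In this section the coefficients are fixed, and asymptotic relations refer to $\mu\to\infty$. Note that $a,c\gtrsim1$.

### 4.1. Growth of the Decay Time

We have

$$
(h^2+c^2)^2-4a^2c^2=(a^2-c^2)^2+2b^2(a^2+c^2)+b^4
$$

and $a^2b^2\le b^2c^2+b^4+(a^2-c^2)^2$. Therefore

$$
\Theta_1\asymp1+\frac{b^2}{c^2}+\frac{(a^2-c^2)^2+a^2}{b^2c^2}.\tag{4.1}
$$

Unless $p=s>0$ and $\sigma\tau=m_0$, the last numerator is comparable to $a^4+c^4$, and so

$$
\Theta_1\asymp\mu^{2|r-s|}+\mu^{2(2p-r-s)}.
$$

By (4.1), this formula also holds when $p=s\le r$. The only remaining case is resonance. There $a=c$ if $m=0$, while for $m>0$

$$
c^2-a^2=\frac{\sigma\mu^{1-\gamma}}{m(1+m\mu^\gamma)}\asymp\mu^{1-2\gamma}.
$$

In both cases (4.1) gives $\Theta_1\asymp1+\mu^{\chi-2\alpha}$.

Since $\Theta_1$ is a quotient of finite sums of real powers of $\mu$, it follows that $\mu^{-n}\Theta_1$ has a positive limit, where

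$$
n=\begin{cases}
2(r-s)&\text{in }V_0\cup V_1\cup V_4,\\
2(2p-r-s)&\text{in }V_2,\\
2(s-r)&\text{in }V_5\text{ and in non-resonant }V_3,\\
\max\{0,\chi-2\alpha\}&\text{at resonance.}
\end{cases}\tag{4.2}
$$

The function $\Theta_0\asymp\mu^{-2s}+\mu^{2(r-p-s)}$ is bounded outside $V_4$, and $n>0$ in $V_4$. By Theorem 2.1, exponential stability is thus equivalent to $n=0$. This proves part 2, and part 1 when $n=0$. From now on $n>0$.

### 4.2. Eigenvalues of the System

**Lemma 4.1.** *For large $\mu$, the matrix $M(\mu)$ has conjugate eigenvalues $\lambda_\pm$ with*

$$
-\operatorname{Re}\lambda_\pm\sim1/\Theta_1,\qquad\operatorname{Im}\lambda_+\sim\varpi.
$$

*In $V_4$ it also has a real eigenvalue $\lambda_0\sim-1/\Theta_0$. The other eigenvalues have real parts at most $-\varepsilon$, for some $\varepsilon>0$ independent of $\mu$.*

*Proof.* Write $P(z)=(z^2+d_1z+\omega_1^2)(z^2+d_2z+\omega_2^2)$ with $0<d_1\le d_2$ and $\omega_j>0$. Then

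$$
d_1+d_2=d,\quad\omega_1^2+\omega_2^2=h^2+c^2-d_1d_2,\quad d_1\omega_2^2+d_2\omega_1^2=dh^2,\quad\omega_1\omega_2=ac.\tag{4.3}
$$

Identity (3.4) becomes

$$
d_1d_2Q=d^2b^2c^2,\qquad Q=(\omega_1^2-\omega_2^2)^2+d^2h^2.
$$

By (4.3), $h^2$ lies between $\omega_1^2$ and $\omega_2^2$. Since $h\gtrsim1$, we get

$$
h^2+c^2\le2h^2+|\omega_1^2-\omega_2^2|+d^2\lesssim Q.
$$

The numerator $Q_0=(h^2+c^2)^2-4a^2c^2+d^2h^2$ in (2.2) equals $Q+d_1d_2\big(2(h^2+c^2)-d_1d_2\big)$. Hence $Q\le Q_0\le(1+Cd_1d_2)Q$. As $d_1d_2\le d^2$, this first gives $d_1d_2\asymp1/\Theta_1\to0$, and then $Q\sim Q_0$. Consequently

$$
d_2\to d,\qquad d_1\sim2/\Theta_1.
$$

If $c=O(h)$, the second and third relations in (4.3) give $\omega_1\sim h$. This covers $V_1,V_2,V_4$. It also covers the part $s=p$ of $V_3\cup V_5$, where $h\sim a$. In the rest of $V_3\cup V_5$ we have $h=o(c)$, and (4.3) gives successively $\omega_1=O(h)$, $\omega_2\sim c$ and $\omega_1\sim a$. Thus always $\omega_1\sim\varpi\gtrsim1$, and the first factor of $P$ yields $\lambda_\pm$.

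Finally, $\omega_2\sim ac/\varpi$. Outside $V_4$ this is bounded below, so the roots of the second factor stay a fixed distance from $i\mathbb R$. In $V_4$ it tends to zero. One root then tends to $-d$, and the other is asymptotic to $-\omega_2^2/d\sim-1/\Theta_0$. ∎

By (2.1) and (3.1), a point of $i\mathbb R$ lies in $\operatorname{sp}\mathcal A$ exactly when it lies in the closure of $\bigcup_{\mu\in\operatorname{sp}A}\operatorname{sp}M(\mu)$. We have $\varpi\to\infty$ except in $V_5$, where $\varpi\to\sqrt{\sigma/m}$. Lemmas 3.2 and 4.1 now prove part 1.

### 4.3. Asymptotics of the Semigroup

Call $\lambda_\pm$ and, in $V_4$, $\lambda_0$ the *slow* eigenvalues. Their real parts $-\rho_j$ tend to zero, and each stays a fixed distance from all other eigenvalues.

Put $M(\mu)$ in Schur form. By (3.2), all off-diagonal entries are bounded by $2d$, and those in the row or column of a slow eigenvalue tend to zero. Delete the latter entries. On a circle of small fixed radius about a slow eigenvalue, the resolvents of both triangular matrices are bounded, so they differ by $o(1)$. Hence the slow Riesz projections $\Pi_j$ differ by $o(1)$ from mutually orthogonal coordinate projections. Uniformly in the numbers $z_j$,

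$$
\Big\|\sum_{\text{slow}}z_j\Pi_j\Big\|\le(1+o(1))\max_j|z_j|.
$$

We apply Lemma 3.1 to $f(z)=\varphi(z)e^{tz}$ on the complementary invariant subspace, and on all of $\mathbb C^4$ when $\mu$ is bounded. These contributions decay exponentially in $t$. Thus, for every $\eta>0$ and every sufficiently large $\mu_1$, there is $\varepsilon'>0$ such that

$$
\Phi(t)\le\|e^{t\mathcal A}\varphi(\mathcal A)\|\le(1+\eta)\Phi(t)+O(e^{-\varepsilon't}),\qquad
\Phi(t)=\sup_{\substack{\mu\in\operatorname{sp}A\\ \mu\ge\mu_1}}\ \max_{\text{slow}}|\varphi(\lambda_j)|e^{-t\rho_j}.\tag{4.4}
$$

We claim that on each slow branch

$$
|\varphi(\lambda_j)|\sim L_j\rho_j^{\kappa_j}\quad\text{with }L_j,\kappa_j>0,\qquad\text{and that}\quad\min_j\kappa_j=k.\tag{4.5}
$$

In $V_1,\dots,V_4$ we have $|\varphi(\lambda_\pm)|\sim1/\varpi$. Hence $\kappa_\pm=r/n=k_1$ in $V_1\cup V_4$, $\kappa_\pm=p/n$ in $V_2\cup V_3$, and $L_\pm=\lim\Theta_1^{\kappa_\pm}/\varpi$. In $V_4$ we also have $|\varphi(\lambda_0)|\sim\rho_0$, so $\kappa_0=L_0=1$.

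In $V_5$, write $P(z)=(z^2+a^2)(z^2+dz+c^2)+b^2z(z+d)$. At $\lambda=\lambda_+$ this gives

$$
\lambda^2+\frac\sigma m=\frac\sigma{m(1+m\mu)}-\frac{b^2\lambda(\lambda+d)}{\lambda^2+d\lambda+c^2}.
$$

Since $\lambda\to i\sqrt{\sigma/m}$, the two terms on the right are asymptotic to nonzero multiples of $\mu^{-1}$ and $\mu^{-n}$. Their leading parts cannot cancel when $n=1$, because $|\operatorname{Im}\lambda^2|\asymp\rho_+\asymp\mu^{-n}$. Hence $\kappa_\pm=\min\{1,n\}/n$. Comparing with (4.2) and Table 1 proves (4.5).

The function $x^\kappa e^{-x}$ attains its maximum $(\kappa/e)^\kappa$ at $x=\kappa$. So (4.4) and (4.5) give

$$
\limsup_{t\to\infty}t^k\|e^{t\mathcal A}\varphi(\mathcal A)\|\le(k/e)^k\max\{L_j:\kappa_j=k\}.
$$

Equality follows by taking $t=k/\rho_j(\mu)$ on a maximizing branch, with $\mu\to\infty$ in $\operatorname{sp}A$.

Suppose now that $\operatorname{dist}(\mu,\operatorname{sp}A)=o(\mu)$. Since $\rho_j$ is asymptotic to a multiple of a negative power of $\mu$, we can choose $\mu(t)\in\operatorname{sp}A$ with $t\rho_j(\mu(t))\to k$. The upper limit is then a limit. Parts 3 and 4 follow. ∎

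## 5. Stability of the System with Non-commuting Coefficients (Proof of Theorem 2.5)

Since $\mathcal B$ generates a contraction semigroup, its spectral points on $i\mathbb R$ are approximate eigenvalues. It therefore suffices to prove a priori estimates, and we do so by contradiction.

Consider a sequence, whose index we suppress, with

$$
(i\lambda-\mathcal B)U=F,\qquad\|U\|=1,\qquad\delta:=\|F\|^{1/2}\to0.
$$

Put $\Lambda=|\lambda|$. Let $f_1,\dots,f_4$ be the components of $F$ corresponding to $u,v,\theta,q$. Then

$$
v=i\lambda u-f_1,\qquad G\theta=Tf_4-(i\lambda T+D)q,\tag{5.1}
$$

$$
\mathfrak m(i\lambda v-f_2,w)+\mathfrak k(u,w)-(\theta,Bw)=0\qquad(w\in V\cap H_\alpha),\tag{5.2}
$$

$$
Bv=G^*q+Nf_3-i\lambda N\theta.\tag{5.3}
$$

From $(Dq,q)=\operatorname{Re}\langle F,U\rangle$ and (5.1),

$$
\|q\|\lesssim\delta,\qquad\|\theta\|_s\lesssim(1+\Lambda)\delta,\qquad\|v\|_{1/2}\lesssim1+\Lambda.\tag{5.4}
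$$

By (5.3) and (H3),

$$
v=v_1+v_2,\qquad\|v_1\|_{\alpha-s}\lesssim\delta,\qquad v_2=-i\lambda B^{-1}N\theta,\qquad\|v_2\|_\alpha\lesssim\Lambda\|\theta\|.\tag{5.5}
$$

Finally, pair the two block rows of $(i\lambda-\mathcal B)U=F$ with $U_1$ and $U_2$, and subtract the imaginary parts. The terms containing $\mathcal T$ cancel, leaving

$$
\Lambda\,\big|\|U_1\|^2-\|U_2\|^2\big|\le\delta^2.\tag{5.6}
$$

Thus, if $\delta^2/\Lambda\to0$, a contradiction follows as soon as $\|v\|_{\gamma/2}\to0$.

### 5.1. Bounded Frequencies

Suppose that $\Lambda$ is bounded. By (5.4) and (5.5), $\theta\to0$ in $H$, $v\to0$ in $H_{\alpha-s}$, and $v$ is bounded in $H_{1/2}$. Since $\gamma<1$, it follows that $v\to0$ in $H_{\gamma/2}$. Hence (5.6) excludes $\delta^2/\Lambda\to0$. We conclude that $\operatorname{sp}\mathcal B\cap i\mathbb R\subset\{0\}$ and that $R(\lambda)=O(|\lambda|^{-1})$ near zero.

Now let $2\alpha\le1+\beta$ and $\lambda=0$. Then $u\in H_{\alpha-s}$. The map $G^*:Y\to H_{-s}$ is onto by (H2), so there is a bounded sequence $\tilde q$ with $G^*\tilde q=Bu$. Thus $\mathcal T(u,\tilde q)=(u,0)$. The second block row gives $\mathcal T^*U_1\to0$, and hence

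$$
\mathfrak k(u,u)=\langle\mathcal T^*U_1,(u,\tilde q)\rangle\to0.
$$

So $U\to0$, a contradiction. Therefore $0\in\rho(\mathcal B)$ outside $V_4$.

### 5.2. High Frequencies

Let $\Lambda\to\infty$. Put $g=\max\{p,r\}=\bar\alpha-\gamma/2>0$, $\nu=\Lambda^{1/g}$, $\bar\nu=\Lambda^{1/p}\ge\nu$, and

$$
\ell=\begin{cases}(r-s)/r&\text{in }V_0\cup V_1\cup V_4,\\(2p-r-s)/p&\text{in }V_2,\\(s-r)/p&\text{in }V_3.\end{cases}
$$

Then $2\ell$ equals $0$ in $V_0$, $1/k_1$ in $V_1\cup V_4$, and $1/k$ in $V_2\cup V_3$. We have

$$
\mu^{s-r}+\Lambda^2\mu^{-r-s}\le2\Lambda^\ell\qquad(\nu\le\mu\le\bar\nu).\tag{5.7}
$$

Indeed, if $r\le p$, then $\nu=\bar\nu$ and $\ell$ is the larger of $(s-r)/p$ and $(2p-r-s)/p$. If $r>p$, the two terms are at most $\max\{1,\Lambda^{(s-r)/p}\}$ and $\Lambda^{(r-s)/r}$, and both of these are at most $\Lambda^\ell$.

By Lemma 2.7, it remains to show $R(\lambda)=O(\Lambda^{2\ell})$ in part 1, and $R(\lambda)=O(\Lambda^{2\ell_*})$ in part 2, where

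$$
\ell_*=\max\{\ell,(2p-r)/p\}=1/(2k_*).
$$

If this fails, there is a sequence as above with $\Lambda^\ell\delta\to0$ in part 1, or with $\Lambda^{\ell_*}\delta\to0$ in part 2. Below, the constants implicit in $\lesssim$ do not depend on the auxiliary numbers $\varepsilon,\eta\in(0,1)$.

**Step 1: intermediate frequencies.** Fix $\varepsilon$ and let $\Pi=E_{\bar\nu/\varepsilon}-E_{\varepsilon\nu}$. We claim that

$$
\|\Pi v\|_{\gamma/2}\to0.\tag{5.8}
$$

Inequality (5.7) holds on $[\varepsilon\nu,\bar\nu/\varepsilon]$ with a constant $C_\varepsilon$. By (5.5),

$$
\|\Pi v_1\|_{\gamma/2}\le C_\varepsilon\Lambda^\ell\delta\to0,\qquad\|\Pi v_2\|_{\gamma/2}\le C_\varepsilon\Lambda\nu^{-r}\|\theta\|.\tag{5.9}
$$

For the second bound we used that $\nu=\bar\nu$ when $r\le0$. We estimate $\Pi v_2$ in three cases.

**Case A: $NH_s\subset H_s$.** This includes $s=0$. By the closed graph theorem $N$ is bounded on $H_s$, so (H3) and (5.4) give $\|v_2\|_{\alpha+s}\lesssim\Lambda^2\delta$. By (5.7), $\|\Pi v_2\|_{\gamma/2}\le C_\varepsilon\Lambda^\ell\delta\to0$.

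**Case B: $r>0$ and $s>0$.** Let $\kappa=\min\{r,s\}$. Then

$$
\|v\|_{\alpha-\kappa}\lesssim\nu^{-\kappa}\big(\nu^r+\Lambda\|\theta\|\big).\tag{5.10}
$$

For $\kappa=r$ this follows from $\|v\|_{\gamma/2}\lesssim1$. For $\kappa=s\le r$ we have $\|E_\nu v\|_{\alpha-s}\lesssim\nu^{r-s}$, while (5.5) gives $\|(I-E_\nu)v\|_{\alpha-s}\lesssim\delta+\nu^{-s}\Lambda\|\theta\|$.

Apply $E_{\eta\nu}$ to (5.3). Since $\|E_{\eta\nu}Bv\|\lesssim(\eta\nu)^\kappa\|v\|_{\alpha-\kappa}$, estimates (5.4) and (5.10) yield

$$
\Lambda\|E_{\eta\nu}N\theta\|\lesssim\eta^\kappa\big(\nu^r+\Lambda\|\theta\|\big)+\nu^s\delta,\qquad
\Lambda\|(I-E_{\eta\nu})\theta\|\lesssim(\eta\nu)^{-s}\Lambda^2\delta.
$$

Moreover, $(N\theta,\theta)=(E_{\eta\nu}N\theta,\theta)+(N\theta,(I-E_{\eta\nu})\theta)$. The coercivity of $N$ therefore gives

$$
\|\theta\|\lesssim\|E_{\eta\nu}N\theta\|+\|(I-E_{\eta\nu})\theta\|.
$$

For small $\eta$ we absorb the term $\eta^\kappa\Lambda\|\theta\|$ and use (5.7) to obtain

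$$
\Lambda\nu^{-r}\|\theta\|\lesssim\eta^\kappa+\eta^{-s}\Lambda^\ell\delta.
$$

Since $\eta$ is arbitrary, the left side tends to zero, and (5.9) applies.

**Case C: $r\le0$, in part 2.** Here (5.4) gives $\Lambda\nu^{-r}\|\theta\|\lesssim\Lambda^{(2p-r)/p}\delta\to0$, and (5.9) applies again.

This proves (5.8).

**Step 2: the remaining frequencies.** By (5.4),

$$
\|(I-E_{\bar\nu/\varepsilon})v\|_{\gamma/2}\lesssim(\bar\nu/\varepsilon)^{-p}\Lambda=\varepsilon^p.
$$

Apply (H4) to $w=E_{\varepsilon\nu}v$. Together with (5.8), this gives $w'\in V\cap H_\alpha$ such that

$$
\|v-w'\|_{\gamma/2}\lesssim\eta+\varepsilon^p+o(1),\qquad\|w'\|_{\bar\alpha}\lesssim C_\eta\varepsilon^g\Lambda.
$$

Testing (5.2) with $w'$ gives $\Lambda|\mathfrak m(v,w')|\lesssim\|w'\|_{\bar\alpha}$. Hence

$$
\mathfrak m(v,v)\lesssim\eta+\varepsilon^p+C_\eta\varepsilon^g+o(1).
$$

Pass to the limit along the sequence, then let $\varepsilon\to0$, and finally let $\eta\to0$. We obtain $\|v\|_{\gamma/2}\to0$, which contradicts (5.6). ∎

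## 6. Optimality in the Non-commuting Class (Proof of Theorem 2.6)

System (1.1) satisfies (H1)–(H4) with $N=I$. By Theorem 2.3, non-resonant coefficients attain the order $k$. It remains to attain the second number in the definition of $k_*$, and to prove part 2.

We use a known way of bounding a resolvent from below by undamped eigenvectors; compare [4]. Let $T=D=I$. Suppose that $i\lambda\in\rho(\mathcal B)$ is an eigenvalue of the skew-adjoint part of $\mathcal B$, with eigenvector $U$. Put $\tilde U=(i\lambda-\mathcal B)^{-1}U$. The flux components of $U$ and $\tilde U$ satisfy

$$
\|U\|^2=(\tilde q,q),\qquad\|\tilde q\|^2=\operatorname{Re}\langle U,\tilde U\rangle\le\|U\|\|\tilde U\|.
$$

Consequently,

$$
R(\lambda)\ge\|U\|^2/\|q\|^2.\tag{6.1}
$$

Take $H=Y=\bigoplus_{j\ge2}\mathbb C^2$, with $A=\operatorname{diag}(1,j)$ on the $j$-th block. Let $V=H_{1/2}$, $G=A^s$, and

$$
\mathfrak k(u,u)=\|u\|_{1/2}^2,\qquad\mathfrak m(v,v)=(SA^{\gamma/2}v,A^{\gamma/2}v).
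$$

The operators $S,N,B$ will be block diagonal and self-adjoint. For $x=A^{1/2}u$ and $y=A^{\gamma/2}v$, the undamped eigenvalue equations are

$$
\begin{aligned}
&i\lambda x=A^py,&&i\lambda Sy+A^px-A^{-\gamma/2}B\theta=0,\\
&i\lambda q+A^s\theta=0,&&i\lambda N\theta+BA^{-\gamma/2}y-A^sq=0.
\end{aligned}\tag{6.2}
$$

On the $j$-th block we take $\lambda=j^p$ and, with $0<\epsilon\le1$,

$$
x=-i(\epsilon/\lambda,\,1),\qquad y=(\epsilon,\,1),\qquad\theta=i(\epsilon/\lambda,\,0),\qquad q=-(\epsilon/\lambda^2,\,0).\tag{6.3}
$$

This vector has $\|U\|\asymp1$ and $\|q\|=\epsilon\lambda^{-2}$.

**(1)** Let $r\le0$. Choose $B=A^\alpha$, $\epsilon=j^r$, and

$$
S_j=\begin{pmatrix}1+2\lambda^{-2}&-\epsilon\\-\epsilon&1+\epsilon^2\end{pmatrix},\qquad
N_j=\begin{pmatrix}1+\lambda^{-2}&1\\1&2\end{pmatrix}.
$$

These matrices are positive, with determinant at least one and trace at most five. So (H1)–(H4) hold. Since $S_jy=(2\epsilon\lambda^{-2},1)$, substitution shows that (6.3) solves (6.2). By (6.1),

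$$
R(\lambda)\gtrsim\lambda^4\epsilon^{-2}=\lambda^{2(2p-r)/p}\qquad(\lambda=j^p).
$$

Lemma 2.7 excludes every order larger than $\frac{p}{2(2p-r)}=\frac{1-\gamma}{2(2-2\alpha-\gamma)}$.

**(2)** Let $\alpha=\beta=\gamma=\frac12$, $N=I$ and $\epsilon=1$. On the $j$-th block take $B=A^{1/4}K_jA^{1/4}$, where

$$
K_j=\begin{pmatrix}2-\lambda^{-2}&-1\\-1&1\end{pmatrix},\qquad
S_j=\begin{pmatrix}1+3\lambda^{-2}-\lambda^{-4}&-1\\-1&2-\lambda^{-2}\end{pmatrix}.
$$

These matrices are positive and uniformly bounded, with determinants at least $1-2^{-1/2}$. Hence (H1), (H2) and (H4) hold, and $(Bw,w)\asymp\|w\|_{1/4}^2$. The generator is the orthogonal sum of its dissipative finite-dimensional blocks.

Again (6.3) solves (6.2). So for $\lambda=j^{1/4}$, either $i\lambda\in\operatorname{sp}\mathcal B$ or $R(\lambda)\gtrsim\lambda^4$. The semigroup is not exponentially stable. ∎

## 7. Examples

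Let $\Omega$ be a smooth bounded domain, and let $\Delta_D$ be its Dirichlet Laplacian.

**Example 1.** Consider the hinged plate

$$
u_{tt}+\sigma\Delta^2u+\Delta\theta=0,\qquad\theta_t+\operatorname{div}q-\Delta u_t=0,\qquad\tau q_t+q+\nabla\theta=0,
$$

with $u=\Delta u=\theta=0$ on $\partial\Omega$ and $q\in\nabla H_0^1(\Omega)$. It is unitarily equivalent to (1.1) with $A=\Delta_D^2$ and $(\alpha,\beta,\gamma)=(\frac12,\frac12,0)\in V_1$. Here

$$
\Theta_1\sim2\tau^2(1+\sigma)^2\mu^{1/2},\qquad\varpi=\sqrt{(1+\sigma)\mu}.
$$

Weyl's law gives $\operatorname{dist}(\mu,\operatorname{sp}A)=o(\mu)$, so Theorem 2.3 yields

$$
\|e^{t\mathcal A}\mathcal A^{-1}\|\sim\frac{2\tau^2(1+\sigma)^{3/2}}{e\,t}.
$$

Moreover, $\Theta\lesssim1+\tau^2\mu^{1/2}$ uniformly for $0<\tau\le1$. By (3.5),

$$
\|e^{t\mathcal A}U_0\|\le Ce^{-\varepsilon t}\|U_0\|+\frac{C\tau^2}t\|A^{1/2}U_0\|,
$$

with $C,\varepsilon>0$ independent of $\tau$. The polynomial tail thus vanishes quadratically in the Fourier limit.

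**Example 2.** On $(0,\pi)$, with $m>0$, consider the rod with lateral inertia

$$
u_{tt}-mu_{xxtt}-\sigma u_{xx}+\theta_x=0,\qquad\theta_t+q_x+u_{xt}=0,\qquad\tau q_t+q+\theta_x=0,
$$

where $u=q=0$ at both ends and $\theta$ has mean zero. Sine and cosine expansions give (1.1) with $\operatorname{sp}A=\{j^2:j\ge1\}$ and $(\alpha,\beta,\gamma)=(\frac12,1,1)\in V_5$. The points $\pm i\sqrt{\sigma/m}$ lie in the spectrum, so there is no uniform decay rate on $\mathcal D(\mathcal A)$. Nevertheless,

$$
\|e^{t\mathcal A}(\mathcal A^2+\sigma/m)(I-\mathcal A)^{-2}\|\sim L/t\qquad\text{with }L>0.
$$

**Example 3.** Consider the heterogeneous clamped plate

$$
\begin{cases}
\varrho(x)u_{tt}-\operatorname{div}(m(x)\nabla u_{tt})+\Delta(\sigma(x)\Delta u)+\Delta\theta=0,\\
N(x)\theta_t+\operatorname{div}q-\Delta u_t=0,\\
T(x)q_t+D(x)q+\nabla\theta=0,\\
u=\partial_\nu u=\theta=0\quad\text{on }\partial\Omega.
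\end{cases}
$$

The functions $\varrho,\sigma,N$ and the symmetric matrices $T,D$ are measurable, bounded and uniformly positive. The coefficient $m$ either has the same properties ($\gamma=\frac12$) or vanishes identically ($\gamma=0$). Take $A=\Delta_D^2$, $B=-\Delta_D$, $G=\nabla$, $V=H_0^2(\Omega)$ and $\alpha=\beta=\frac12$. Then (H1)–(H3) hold.

To check (H4), let $w=E_\mu w$. Then $\|\nabla w\|\le\mu^{1/4}\|w\|$ and $\|w\|_{H^2}\lesssim\mu^{1/4}\|\nabla w\|$. For small $\eta$, let $\Sigma$ be the boundary strip of width $\epsilon=\eta^2\mu^{-1/4}$. The trace and Poincaré inequalities give

$$
\|\nabla w\|_{L^2(\Sigma)}^2\lesssim\epsilon\|\nabla w\|\|w\|_{H^2}\lesssim\eta^2\|\nabla w\|^2,\qquad
\|w\|_{L^2(\Sigma)}\lesssim\epsilon\|\nabla w\|_{L^2(\Sigma)}.
$$

Let $\zeta$ vanish near $\partial\Omega$ and equal one outside $\Sigma$, with $|\nabla^j\zeta|\lesssim\epsilon^{-j}$ for $j\le2$. Then $w'=\zeta w\in V$ satisfies

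$$
\|w-w'\|\lesssim\eta\|w\|,\qquad\|\nabla(w-w')\|\lesssim\eta\|\nabla w\|,\qquad
\|\Delta w'\|\lesssim\eta^{-2}\mu^{1/4}\|\nabla w\|\le\eta^{-2}\mu^{1/2}\|w\|.
$$

This proves (H4) for both values of $\gamma$.

Since $2\alpha>\gamma$, Theorem 2.5 applies. With rotational inertia the plate is exponentially stable. This effect of inertia is known for homogeneous hinged plates [9, 12]; here it needs no smoothness of the coefficients. Without inertia we obtain $\|e^{t\mathcal B}\mathcal B^{-1}\|=O(t^{-1})$. We do not claim that this last bound is attained for clamped boundary conditions.

## 8. Conclusions

We have obtained the following results.

- The function $\Theta$ determines the decay of (1.1) up to absolute constants, for all exponents and coefficients.
- Every point of the parameter region now has an exact rate, including resonance and the cases left open in [7, 8].
- For $\gamma<1$, the non-resonant orders persist under (H1)–(H4), with one exception. If $2\alpha\le\gamma$, a heat capacity $N$ that does not preserve $H_{\beta/2}$ can lower the order to $k_*$, but no further.

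The optimality in Theorem 2.6 concerns the class of systems as a whole. We have not determined the exact rate of each individual non-commuting system, nor treated non-commuting coefficients when $\gamma=1$.
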